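# Gaussian Interference Networks with Many Users

Claude

*Autonomous unpublished manuscript*

**Abstract**

The capacity regions of two families of $K$-user Gaussian interference networks are approximated uniformly in the channel gains. In the first family, every receiver hears at most one interfering transmitter. Gaussian superposition coding is shown to achieve the capacity region to within half a bit per user, for every $K$ and every such topology. For the one-to-many interference channel, this replaces a gap linear in $K$ by a universal constant. The second family is the many-to-one interference channel. Its capacity region is determined to within $O(\log K)$ bits per user, where the previous gap was of order $K\log K$. It is also shown that the linear deterministic model can overestimate the rates of this channel by an amount linear in $K$. Both outer bounds follow a code along a physically degraded chain of virtual receivers.

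## 1 Introduction

Etkin, Tse and Wang [8] showed that the Han–Kobayashi scheme [10] is within half a bit per real dimension of the capacity region of the two-user Gaussian interference channel. Raja, Prabhakaran and Viswanath [12] obtained the same gap for the two-user compound channel, using multilevel superposition. Less is known with more transmitters. Zhou and Yu [14] obtained a gap of one bit per real dimension for the cyclic channel with weak interference. Bresler, Parekh and Tse [3] treated the one-to-many and many-to-one channels, and introduced lattice alignment for the latter. Their gaps are of order $K$ for the interfering user of the one-to-many channel, and of order $K\log K$ per user for the many-to-one channel. To our knowledge, it has remained open whether either channel has a capacity approximation with a gap sublinear in $K$.

We answer this question for both channels. Our approach resembles the converse of Liang and Veeravalli [11] for Gaussian relay broadcast channels, which builds on Bergmans [2]. There, a power-splitting parameter is read off from an arbitrary code at the stronger receiver. The entropy power inequality then carries it to a physically degraded receiver, and the resulting bound has the form of superposition coding. We read off such a parameter at every noise level. This assigns to each codebook a superposition code that creates no more interference at any receiver.

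We use the entropy power inequality in its estimation form. Lemma 1 is the single-crossing property of the minimum mean square error (MMSE), due to Guo, Wu, Shamai and Verdú [9b]. It was applied to codes and interference by Bustin, Poor and Shamai [4], and a related disturbance problem was solved in [1]. Inequality (7) is the noise-splitting argument of Verdú and Guo [13]. The new steps are Lemma 2 and the analysis in Appendices C and D.

Our results are as follows.

- If each receiver hears at most one interferer, an explicit superposition region is within half a bit per user of the capacity region.
- For the many-to-one channel, an explicit formula gives every weighted sum capacity. It determines the capacity region to within $O(\log K)$ bits per user.
- The formula contains entropy terms that the deterministic model omits. These terms can total $\Theta(K)$ bits.

Logarithms are natural, so half a bit is $\frac12\log2$. We write $\mathsf C(x)=\frac12\log(1+x)$ and $x^+=\max\{x,0\}$, applied componentwise to vectors. The length of a set $E\subset\mathbb R$ is $|E|$. All constants hidden in $O(\cdot)$ are absolute.

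Section 2 treats single-interferer networks and Section 3 treats the many-to-one channel. The proofs are in the appendices.

## 2 Networks with One Interferer per Receiver

### 2.1 System Model

**Definition 1.** A *single-interferer network* has $K\ge2$ transmitters and any finite number of receivers. Receiver $\ell$ wants the message of transmitter $d(\ell)$ and observes
$$Y_\ell=g_\ell X_{d(\ell)}+h_\ell X_{i(\ell)}+Z_\ell,\qquad i(\ell)\ne d(\ell).$$
The noise is white with distribution $\mathcal N(0,1)$. We put $s_\ell=g_\ell^2$ and $t_\ell=h_\ell^2$, and we allow $t_\ell=0$.

Throughout the paper, messages are independent and uniform, and every length-$n$ codeword has energy at most $n$. The capacity region $\mathcal C$ is the closure of the set of rate tuples achievable with vanishing average error probability.

Definition 1 includes the two-user, compound, cyclic, cascade and one-to-many channels. In the one-to-many channel, a single transmitter interferes with all other links, and there is no other interference.

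For transmitter $k$, order the receivers with $i(\ell)=k$ by increasing $t_\ell$, breaking ties arbitrarily. Adjoin a least element $0$, and call the resulting chain $\mathcal I_k$.

**Definition 2.** A *layering* assigns numbers $p_\ell\in[0,1]$ and $\rho_\ell\in[0,\mathsf C(t_\ell)]$ to each receiver, with $(p_0,\rho_0)=(1,0)$. Along each chain, $p$ must be nonincreasing and $\rho$ nondecreasing.

Receiver $\ell$ will decode rate $\rho_\ell$ of its interferer and treat the remaining power $p_\ell$ as noise.

### 2.2 Bounds on the Capacity Region

Let $\mathcal R$ be the set of $R\in\mathbb R^K$ for which some layering satisfies
$$R_{d(\ell)}\le\rho_a+\rho_b-\rho_\ell+\mathsf C(s_\ell p_a+t_\ell p_b)-\mathsf C(t_\ell p_\ell)\tag{1}$$
for every receiver $\ell$, every $a\in\mathcal I_{d(\ell)}$, and every $b\in\mathcal I_{i(\ell)}$ with $b\preceq\ell$. The layerings form a compact set, so $\mathcal R$ is closed.

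**Theorem 1.** *(Inner Bound for Single-Interferer Networks) If $R\in\mathcal R$, then $R^+\in\mathcal C$.*

*Proof.* See Appendix A. □

**Theorem 2.** *(Outer Bound for Single-Interferer Networks) If $R\in\mathcal C$, then $R-\delta\in\mathcal R$. Here $\delta_k=0$ if $t_\ell=0$ at every receiver that wants message $k$, and $\delta_k=\frac12\log2$ otherwise.*

*Proof.* See Appendix B. □

**Corollary 1.** *Gaussian superposition coding achieves the capacity region of every single-interferer network to within half a bit per user. In the one-to-many channel, the interfering user has no gap.*

**Remark 1.** For two users, (1) is the Han–Kobayashi region in the form of [5], with Gaussian inputs. Corollary 1 thus extends the theorem of [8] to any number of users with the same constant.

**Remark 2.** The condition on the topology cannot be dropped. With two interferers at one receiver, lattice alignment can beat Gaussian superposition by an unbounded amount [3].

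## 3 Many-to-One Interference Channels

### 3.1 System Model

**Definition 3.** The *many-to-one channel* has users $0,1,\dots,K$, with outputs
$$Y_0=g_0X_0+\sum_{k=1}^Kh_kX_k+Z_0,\qquad Y_k=g_kX_k+Z_k\quad(k\ge1).$$

We assume $g_kh_k\ne0$ for $k\ge1$, since otherwise user $k$ can be removed. We use a logarithmic power scale at receiver 0. Define
$$A_k=\log\frac{h_k^2}{g_k^2},\qquad B_k=\log h_k^2,\qquad B_0=\log(1+g_0^2),\qquad\Lambda=10\bigl(1+\log(K+1)\bigr).$$
The *window* $I_k=[A_k',B_k']$ is the smallest interval with endpoints in $\Lambda\mathbb Z$ that contains $[A_k,B_k]$. It is empty if $A_k\ge B_k$. Let $J=[0,\Lambda\lfloor B_0/\Lambda\rfloor]$.

### 3.2 Bounds on the Capacity Region

Fix weights $\mu_1,\dots,\mu_K>0$, and put $\bar\mu=1+\sum_k\mu_k$. Define
$$D(x)=\sum_{k=1}^K\mu_k\mathbf 1_{I_k}(x)-\mathbf 1_J(x).$$
This function is constant on the cells of the grid $\Lambda\mathbb Z$. Its values at grid points play no role.

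Split the line into maximal closed *runs* of cells, ordered from left to right as $P_1,N_1,P_2,\dots,N_q,P_{q+1}$. Here $D\ge0$ on each $P_r$ and $D<0$ on each $N_r$. Every $N_r$ lies in $J$ and begins at a downward jump of $D$, so $q\le K+1$.

Give each endpoint of $I_k$ the weight $\mu_k$, and each endpoint of $J$ the weight 1. For $r\le q$, let $Q_r=P_r\cup N_r$ and
$$v_r=\frac1{K+1}+(\text{total weight of the endpoints in }Q_r).$$
Call $r$ *calm* if $v_r\le\frac12$. For calm $r$, define
$$S_r=\{k:\mu_k\ge(K+1)^{-2},\ Q_r\subset\operatorname{int}I_k\},\qquad M_r=\sum_{k\in S_r}\mu_k,\qquad H_r=\sum_{k\in S_r}\frac{\mu_k}{M_r}\log\frac{M_r}{\mu_k}.$$
For all other $r$, put $H_r=0$.

**Definition 4.** A *selection* $E$ is a union of runs that contains $P_1$ and $P_{q+1}$. Its connected components are called *layers*. A layer whose upper end is the upper end of $P_r$ or $N_r$, with $r\le q$, has cost $H_r$. Let $H(E)$ be the total cost, and define
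$$\Gamma(\mu)=\frac12\Bigl[B_0+\max_E\Bigl(\int_ED(x)\,dx-H(E)\Bigr)\Bigr].\tag{2}$$

The interferers occupy the levels in $E$, and user 0 occupies the rest. The cost $H_r$ accounts for the carry produced when the interferers' signals are added.

**Theorem 3.** *(Outer Bound for the Many-to-One Channel) Every $R\in\mathcal C$ satisfies*
$$R_0+\sum_k\mu_kR_k\le\Gamma(\mu)+O(\Lambda\bar\mu).$$

*Proof.* See Appendix C. □

**Theorem 4.** *(Inner Bound for the Many-to-One Channel) For every $\mu$, layered lattice inputs achieve a rate tuple with*
$$R_0+\sum_k\mu_kR_k\ge\Gamma(\mu)-O(\Lambda\bar\mu).$$

*Proof.* See Appendix D. □

**Corollary 2.** *Time sharing among the schemes of Theorem 4 achieves the capacity region to within $O(\log(K+1))$ bits per user.*

*Proof.* Let $\mathcal L\subset\mathbb R_+^{K+1}$ be the closed, convex, downward closed hull of the rates achieved in Theorem 4. It is compact. Let $R\in\mathcal C$.

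For a large enough absolute constant $c$, Theorems 3 and 4 show that every positively weighted sum of $R-c\Lambda\mathbf1$ is at most its maximum over $\mathcal L$. By continuity, the same holds for nonnegative weights. The separating hyperplane theorem then gives $(R-c\Lambda\mathbf1)^+\in\mathcal L$. □

### 3.3 Comparison with the Deterministic Model

In the linear deterministic model of [3], the levels are used independently. Its weighted sum capacity corresponds to (2) without the costs, namely $\frac12[B_0+\int D^+]$.

Let $K\ge3$, take $w\in\Lambda\mathbb Z$ with $w\ge K$, and put $\epsilon=1/(2w)$. Consider the following network and weights.

- Users 1 and 2 have window $J$ and weight $(1-\epsilon)/2$.
- Each other interferer has weight $2\epsilon$ and a window of length $w$.
- These $K-2$ windows are separated from each other, and from the ends of $J$, by gaps of length $w$.

Then $\bar\mu\le3$. Each bounded positive run has $\int D=\frac12$, and each negative run has $\int D=-\frac12$. Moreover, $H_r=\log2>\frac12$ for $1<r<q$. Hence the maximum in (2) is at most $\frac12$, while $\int D^+=(K-2)/2$.

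By Theorem 3, the deterministic value exceeds the true weighted sum capacity by at least $(K-3)/4-O(\log K)$. No approximation with a sublinear gap can therefore be based on the deterministic model alone.

## 4 Concluding Remarks

The half-bit approximation of the two-user channel holds for all networks with one interferer per receiver, whatever their size. For the many-to-one channel, the gap is reduced from order $K\log K$ to order $\log K$. We have not proved a gap independent of $K$ for that channel, and this question remains open.

# Appendix

The outer bounds use the I-MMSE identity [9a]. For $X\in\mathbb R^n$ with finite second moment and an independent standard Gaussian $Z$,
$$\frac{d}{d\gamma}I(X;\sqrt\gamma X+Z)=\frac12\,\mathsf E\bigl\|X-\mathsf E[X\mid\sqrt\gamma X+Z]\bigr\|^2.$$

## A Proof of Theorem 1

Fix a layering that satisfies (1). Put $R_k'=(R_k-\epsilon)^+$, and put $\rho_a'=\min\{\rho_a,R_k'\}$ for $a\in\mathcal I_k$.

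*Codebooks.* Transmitter $k$ uses a random Gaussian superposition codebook. It has one layer for each nonzero $a\in\mathcal I_k$, followed by a final layer. The layers through $a$ have total rate $\rho_a'$, and their sum $U_a$ has power $1-p_a$. We set $U_0=0$. The final layer brings the rate to $R_k'$ and the power to 1. The codewords of each layer are drawn independently for every value of the preceding indices.

*Decoding.* Consider a receiver $\ell$ with $R'_{d(\ell)}>0$, and mark the variables of its interferer by a tilde. The receiver seeks the unique desired message whose layers are jointly typical with $Y_\ell^n$ and with some choice of the interferer's layers through $\ell$. The transmitted choice is typical with probability tending to one.

Classify a false candidate by the last element $a$ through which its desired indices are correct, and the last element $b\preceq\ell$ through which its interfering indices are correct. A wrong message is possible only if $\rho_a'=\rho_a<R'_{d(\ell)}$. The number of candidates in this class has exponent at most
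$$R'_{d(\ell)}-\rho_a+\rho_\ell'-\rho_b'\le R_{d(\ell)}-\epsilon-\rho_a+\rho_\ell-\rho_b.$$

The packing lemma [7, Lemma 3.1] says that the probability of a typical candidate in the class vanishes if this exponent is smaller than
$$I(X,\tilde U_\ell;Y_\ell\mid U_a,\tilde U_b)=\mathsf C(s_\ell p_a+t_\ell p_b)-\mathsf C(t_\ell p_\ell).$$
This holds by (1). Continuous alphabets and the power constraint are handled by the standard discretization [7, Section 3.4]. Letting $\epsilon\to0$ completes the proof. □

## B Proof of Theorem 2

Let $X\in\mathbb R^n$ take finitely many values, with $\mathsf E\|X\|^2\le n$. Let $nF(\gamma)=I(X;\sqrt\gamma X+Z)$, and let $nm(\gamma)$ be the corresponding MMSE. Then $F'=m/2$, and linear estimation gives $m(\gamma)\le1/(1+\gamma)$.

Define continuous functions $p(\gamma)\in[0,1]$ and $\rho(\gamma)$ by
$$m(\gamma)=\frac{p(\gamma)}{1+\gamma p(\gamma)},\qquad F(\gamma)=\rho(\gamma)+\mathsf C(\gamma p(\gamma)).$$
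Call a pair $(p,\rho)$ with $p\in[0,1]$ *supporting* if $F(\gamma)\le\rho+\mathsf C(\gamma p)$ for all $\gamma\ge0$. The pair $(1,0)$ is supporting.

**Lemma 1.** *The function $p$ is nonincreasing, the function $\rho$ is nondecreasing, and each pair $(p(\gamma),\rho(\gamma))$ is supporting.*

*Proof.* The claim is trivial if $X$ is constant, so assume $m>0$.

An observation at $\gamma+\eta$ is equivalent to two observations, at $\gamma$ and at $\eta$, with independent noises. Correcting the first estimate linearly by the second observation gives
$$m(\gamma+\eta)\le\frac{m(\gamma)}{1+\eta m(\gamma)}.$$
Hence $1/p(\gamma)=1/m(\gamma)-\gamma$ is nondecreasing.

The derivative of $F(\gamma')-\mathsf C(\gamma'p(\gamma))$ in $\gamma'$ has the sign of $p(\gamma')-p(\gamma)$. This difference is therefore largest at $\gamma'=\gamma$, which is the supporting property.

Finally, for $\gamma<\gamma'$,
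$$\rho(\gamma)\le\rho(\gamma')+\mathsf C(\gamma p(\gamma'))-\mathsf C(\gamma p(\gamma))\le\rho(\gamma').\qquad\square$$

**Lemma 2.** *Let $X$ and $\tilde X$ be independent and as above, with supporting pairs $(p,\rho)$ and $(\tilde p,\tilde\rho)$. Let $Y=gX+h\tilde X+Z$, $s=g^2$ and $t=h^2$. Then*
$$\tfrac1nI(X,\tilde X;Y)\le\rho+\tilde\rho+\mathsf C(sp+t\tilde p)+\tfrac12\log2.$$

*Proof.* Put $\Psi=\rho+\tilde\rho+\mathsf C(sp+t\tilde p)$. We first move the two pairs to a fixed point without increasing $\Psi$.

With $\gamma=s/(1+t\tilde p)$, we have $\mathsf C(sp+t\tilde p)=\mathsf C(t\tilde p)+\mathsf C(\gamma p)$. Also,
$$\rho+\mathsf C(\gamma p)\ge F(\gamma)=\rho(\gamma)+\mathsf C(\gamma p(\gamma)).$$
So replacing the first pair by $(p(\gamma),\rho(\gamma))$ does not increase $\Psi$. The symmetric step replaces the second pair, using $\tilde\gamma=t/(1+sp)$.

Alternate the two steps. By Lemma 1, one round maps the old $\tilde p$ to the new $\tilde p$ by a nondecreasing function. The iterates are therefore monotone and converge. By continuity, it suffices to prove the lemma when the pairs are $(p(\gamma),\rho(\gamma))$ and $(\tilde p(\tilde\gamma),\tilde\rho(\tilde\gamma))$, where
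$$x=sp,\qquad y=t\tilde p,\qquad\gamma=\frac s{1+y},\qquad\tilde\gamma=\frac t{1+x}.$$

Let $T$ and $\tilde T$ be virtual observations of $X$ and $\tilde X$ at $\gamma$ and $\tilde\gamma$, with fresh noises. The two estimation errors are independent and have mean zero. The maximum entropy bound gives
$$I(X,\tilde X;Y)\le I(X,\tilde X;T,\tilde T)+I(X,\tilde X;Y\mid T,\tilde T)\le n\bigl[F(\gamma)+\tilde F(\tilde\gamma)+\mathsf C\bigl(sm(\gamma)+t\tilde m(\tilde\gamma)\bigr)\bigr].$$
With $\tau=1+x+y$, we have
$$1+\gamma p=\frac\tau{1+y},\qquad1+\tilde\gamma\tilde p=\frac\tau{1+x},\qquad sm(\gamma)+t\tilde m(\tilde\gamma)=\frac{x+y+2xy}\tau.$$
The bracket therefore equals
$$\rho+\tilde\rho+\frac12\log\tau+\frac12\log\Bigl(2-\frac1{(1+x)(1+y)}\Bigr)\le\Psi+\frac12\log2.\qquad\square$$

Now take a sequence of reliable codes. For each receiver $\ell$, let $(p_\ell,\rho_\ell)$ be the pair $(p(t_\ell),\rho(t_\ell))$ of the codeword $X_{i(\ell)}^n$. By Lemma 1 and $\rho(0)=0$, this is a layering. All pairs in a chain support the codeword of that chain's transmitter.

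Fano's inequality gives, with $\epsilon_n\to0$,
$$\begin{aligned}n(R_{d(\ell)}-\epsilon_n)&\le I(X^n_{d(\ell)},X^n_{i(\ell)};Y_\ell^n)-I(X^n_{i(\ell)};Y_\ell^n\mid X^n_{d(\ell)})\\&=I(X^n_{d(\ell)},X^n_{i(\ell)};Y_\ell^n)-n\bigl[\rho_\ell+\mathsf C(t_\ell p_\ell)\bigr].\end{aligned}$$
Lemma 2, applied to the pairs $a$ and $b$, yields (1) for the rate $R_{d(\ell)}-\epsilon_n-\frac12\log2$.

If $t_\ell=0$, then $\rho_b=\rho_\ell=0$. In this case the supporting property of the pair $a$ yields (1) for $R_{d(\ell)}-\epsilon_n$ directly. Since $\mathcal R$ is closed, the theorem follows. □

## C Proof of Theorem 3

*Properties of the runs.* Each point lies in at most two sets $Q_r$. Also, $D$ changes sign on $Q_r$. Hence
$$\sum_rv_r\le5\bar\mu,\qquad|D|\le v_r\ \text{ on }Q_r.\tag{3}$$
The set $Q_1$ contains the left endpoint of $J$, so $H_1=0$.

Let $r$ be calm, so that $Q_r\subset J$. A user outside $S_r$ whose window meets $Q_r$ has an endpoint in $Q_r$ or has weight below $(K+1)^{-2}$. Such users have total weight at most $v_r$. Evaluating $D$ on $P_r$ and on $N_r$ gives
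$$1-v_r\le M_r<1,\qquad\log(1/M_r)\le2v_r.\tag{4}$$

*Profiles.* Take a sequence of reliable codes, and put $U_k=h_kX_k^n$ and $V=\sum_{k\ge1}U_k$. For a random vector $U$, define
$$f_U(x)=\frac1{ne^x}\,\mathsf E\bigl\|U-\mathsf E[U\mid U+e^{x/2}Z]\bigr\|^2\in[0,1].$$
The I-MMSE identity gives $I(U;U+e^{x/2}Z)=\frac n2\int_x^\infty f_U$. Write $f_k=f_{U_k}$ and $u=f_V$. We omit the vanishing Fano terms.

Linear estimation gives $f_k(x)\le e^{B_k}/(e^{B_k}+e^x)$. Therefore
$$2R_k\le\int_{A_k}^\infty f_k\le\int_{I_k}f_k+\log2.\tag{5}$$

Given $V+e^{B_0/2}Z'$, with $Z'$ a fresh noise, the MMSE of $V$ is at most $ne^{B_0}$. Revealing this observation to receiver 0 gives
$$I(X_0^n,V;Y_0^n)\le\frac n2\Bigl[\int_{B_0}^\infty u+B_0+\log2\Bigr].$$
Subtracting $I(V;Y_0^n\mid X_0^n)=\frac n2\int_0^\infty u$, we obtain
$$2R_0\le B_0+\log2-\int_Ju.\tag{6}$$

Let $\lambda$ be a positive probability vector on a set $S$ of interferers. Split noise of variance $e^x$ into independent parts of variances $\lambda_ke^x$. Reveal $U_k$ plus its part for $k\in S$, and reveal $U_k$ itself for $k\notin S$. This can only reduce the MMSE of $V$, and the resulting errors are independent. Thus
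$$u(x)\ge\sum_{k\in S}\lambda_kf_k(x+\log\lambda_k).\tag{7}$$
In particular, $e_k:=u-f_k$ takes values in $[0,1]$. By (5) and (6),
$$2\Bigl(R_0+\sum_k\mu_kR_k\Bigr)\le B_0+\int Du-\sum_k\mu_k\int_{I_k}e_k+\bar\mu\log2.\tag{8}$$

*One number for each run.* If $H_r=0$, put $\theta_r^+=1$ and $\theta_r^-=0$. Also put $\theta_{q+1}^+=1$.

If $H_r>0$, define for $k\in S_r$
$$\lambda_k=\frac{\mu_k}{M_r},\qquad\tau_k=\log\frac1{\lambda_k},\qquad\sigma_k=\log\frac1{\mu_k}.$$
Then $0<\tau_k\le\sigma_k\le\Lambda$, and $\sigma_k-\tau_k\le2v_r$ by (4). Let
$$w_r(s)=\sum_{k\in S_r}\lambda_k\mathbf 1_{[0,\tau_k]}(s),\qquad\Phi_r=w_r*u,\qquad u_r=\Phi_r/H_r.$$
Since $\int w_r=H_r$, the function $u_r$ is an average of $u$ over shifts of at most $\Lambda$. Put
$$\theta_r^+=\max_{P_r}u_r,\qquad\theta_r^-=\min_{N_r}u_r.$$
We prove three estimates. Each is trivial when $H_r=0$.

(i) By (3), the functions $D\mathbf1_{P_r}$ and $D\mathbf1_{N_r}$ have total variation at most $3v_r$. Replacing $u$ by $u_r$ therefore changes $\int Du$ over either run by at most $3\Lambda v_r$. Hence
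$$\int_{Q_r}Du\le\theta_r^+\int_{P_r}D+\theta_r^-\int_{N_r}D+6\Lambda v_r.\tag{9}$$

(ii) By (7),
$$-\Phi_r'(x)=\sum_{k\in S_r}\lambda_ku(x-\tau_k)-u(x)\le\sum_{k\in S_r}\lambda_ke_k(x-\tau_k).$$
Integrate from the maximizer in $P_r$ to the minimizer in $N_r$, and enlarge the range of integration to $Q_r$. Changing $\tau_k$ to $\sigma_k$ costs at most $2v_r$. Multiplying through by $M_r$ changes the left side by at most $(1-M_r)H_r\le\Lambda v_r$. Thus
$$H_r(\theta_r^+-\theta_r^-)^+\le\sum_{k\in S_r}\mu_k\int_{Q_r-\sigma_k}e_k+O(\Lambda v_r).\tag{10}$$
For fixed $k$, the intervals $Q_r-\sigma_k$ have disjoint interiors. They lie in $I_k$, because $Q_r$ is at distance at least $\Lambda$ from the endpoints of $I_k$.

(iii) We claim that
$$H_r(\theta_r^--\theta_{r+1}^+)^+=O\bigl(\Lambda(v_r+v_{r+1})\bigr).\tag{11}$$
The left side vanishes unless $r<q$ and $H_r,H_{r+1}>0$. In that case, evaluate at the common point of $N_r$ and $P_{r+1}$:
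$$H_r(\theta_r^--\theta_{r+1}^+)\le\Phi_r-\Phi_{r+1}+(H_{r+1}-H_r)u_{r+1}\le2\|w_r-w_{r+1}\|_1.$$
By (4), $w_r$ is within $O(\Lambda v_r)$ in $L^1$ of $\sum_{k\in S_r}\mu_k\mathbf1_{[0,\sigma_k]}$, and likewise for $r+1$. A user in exactly one of $S_r$ and $S_{r+1}$ has an endpoint in $Q_r\cup Q_{r+1}$. Such users have total weight at most $v_r+v_{r+1}$. This proves (11).

*Rounding.* Substitute (9)–(11) in (8) and use (3). Up to $B_0+O(\Lambda\bar\mu)$, the right side of (8) is at most
$$\sum_{r\le q+1}\theta_r^+\int_{P_r}D+\sum_{r\le q}\theta_r^-\int_{N_r}D-\sum_{r\le q}H_r\bigl[(\theta_r^+-\theta_r^-)^++(\theta_r^--\theta_{r+1}^+)^+\bigr].$$
Draw $\vartheta$ uniformly from $(0,1)$, and let $E$ be the union of the runs whose number $\theta$ exceeds $\vartheta$. Then $E$ is a selection, and the last display is the expectation of $\int_ED-H(E)$. It is therefore at most the maximum in (2). □

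## D Proof of Theorem 4

Let $E$ attain the maximum in (2). Denote its layers by $[\alpha_j,\beta_j]$, $1\le j\le T$, in increasing order, with $\alpha_1=-\infty$ and $\beta_T=\infty$. Then $T\le K+2$. Every layer and every gap has length at least $\Lambda$. Every finite layer endpoint is an endpoint of a negative run, and so lies in $J$.

If $T=1$, let the interferers use full-power Gaussian inputs and put $R_0=0$. The claim follows from $2\mathsf C(g_k^2)\ge|I_k|-2\Lambda$ and $B_0-|J|\le\Lambda$. Assume from now on that $T\ge2$.

For any independent inputs that meet the power constraint, random coding with interference treated as noise achieves $R_k=I(X_k;Y_k)$ for all $k$ [7, Chapter 6]. We use three standard entropy bounds [6].

- (E1) If $G$ is rounded to the lattice $\Delta\mathbb Z$, the result has entropy at least $h(G)-\log\Delta$.
- (E2) An integer-valued $N$ satisfies $H(N)\le\frac12\log\bigl(2\pi e(\operatorname{Var}N+\frac1{12})\bigr)$.
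- (E3) If $N$ is integer-valued and $\mathsf E|N|\le y\le1$, then $H(N)=O(\sqrt y)$.

Bound (E3) follows by comparing $|N|$ with a geometric distribution.

*Inputs.* Users with empty windows are silent. For the other interferers, put $\sigma_k=(\log(1/\mu_k))^+$ and
$$\alpha_{kj}=\max\{\alpha_j,A_k'\},\qquad\beta_{kj}=\min\{\beta_j-\sigma_k,\ B_k'-2\Lambda\}.$$
User $k$ *uses* layer $j$ if $\beta_{kj}\ge\alpha_{kj}+\Lambda/2$. In that case draw $G_{kj}\sim\mathcal N(0,e^{\beta_{kj}})$, independently over $k$ and $j$.

For $j=1$, let $U_{kj}=G_{kj}$. For $j\ge2$, let $U_{kj}$ be $G_{kj}$ rounded to $\Delta_j\mathbb Z$, where $\Delta_j^2=2\pi e\cdot e^{\alpha_j}$. Unused layers have $U_{kj}=0$. Finally, set $X_k=h_k^{-1}\sum_jU_{kj}$ and $X_0\sim\mathcal N(0,1)$.

Each $U_{kj}$ has mean zero and
$$\operatorname{Var}U_{kj}\le(e^{\beta_{kj}/2}+\Delta_j/2)^2\le e^{\beta_{kj}}(1+5e^{-\Lambda/4})\qquad(j\ge2).$$
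The values $\beta_{kj}$ of successive used layers differ by at least $\Lambda$, and all are below $B_k-\Lambda$. Hence the power constraint holds.

Put $V_j=\sum_kU_{kj}$, and let $j<T$. A user of layer $j$ with $B_k'>\beta_j$ has $\beta_j$ in the interior of its window. Since $\beta_j$ borders a negative run, these users have total weight less than 1. Every other user has $\beta_{kj}\le\beta_j-2\Lambda$. Therefore
$$\operatorname{Var}V_j\le e^{\beta_j}\bigl(1+O((K+1)^{-2})\bigr),\qquad\operatorname{Var}V_1\le2e^{\beta_1}.\tag{12}$$

*Rate of user 0.* Let $V=\sum_jV_j$ and $Y'=V+Z_0$. Since $Y_0=Y'+g_0X_0$,
$$I(X_0;Y_0)=\tfrac12B_0-I(V;Y'\mid Y_0).$$
By the chain rule,
$$I(V;Y'\mid Y_0)\le\sum_{1<j<T}H(V_j)+H(V_T\mid Y_0,V_2,\dots,V_{T-1})+\mathsf C(\operatorname{Var}V_1).$$
By (E2) and (12), each term in the sum is at most $\frac12(\beta_j-\alpha_j)+O((K+1)^{-2})$. The last term is at most $\frac12\beta_1+O(1)$.

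In the middle term, $V_T$ is determined by the conditioning together with the integer nearest to $(g_0X_0+V_1+Z_0)/\Delta_T$. By (E2), this term is at most $\frac12(B_0-\alpha_T)+O(1)$. Hence
$$2R_0\ge B_0-|E\cap J|-O(\Lambda).\tag{13}$$

*Rates of the interferers.* Receiver $k$ equivalently observes $\sum_jU_{kj}$ in noise of variance $e^{A_k}$. Expand $I(X_k;Y_k)$ by the chain rule, starting from the highest layer.

For the lowest used layer $j$, the observation estimates $G_{kj}$ with mean square error at most $e^{A_k}+\Delta_j^2/4$, where we set $\Delta_1=0$. This layer therefore contributes at least $\frac12(\beta_{kj}-\alpha_{kj})-O(\Lambda)$.

For any higher used layer $j$, we have $A_k'\le\alpha_j-2\Lambda$, so $\alpha_{kj}=\alpha_j$. Let $\xi$ be the sum of the noise and the lower layers. Its variance is at most $3e^{\alpha_j-\Lambda}$. The integer $N$ nearest to $\xi/\Delta_j$ satisfies
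$$\mathsf E|N|\le4\,\mathsf E\xi^2/\Delta_j^2\le e^{-\Lambda}.$$
The variable $U_{kj}$ is determined by $N$, the output and the higher layers. By (E1) and (E3), this layer contributes at least $\frac12(\beta_{kj}-\alpha_{kj})-O(e^{-\Lambda/2})$. Summing over the layers,
$$2R_k\ge\sum_{j\text{ used}}(\beta_{kj}-\alpha_{kj})-O(\Lambda).\tag{14}$$

*Comparison with (2).* Let $d_{kj}$ be $|[\alpha_j,\beta_j]\cap I_k|$ minus the term of layer $j$ in (14), taking that term to be zero for an unused layer. In all cases $d_{kj}\le\sigma_k+3\Lambda$. We divide the pairs $(k,j)$ for which the intersection has positive length into three classes.

1. An endpoint of $I_k$ is within $2\Lambda$ of layer $j$. Each user has at most six such layers. Since $\mu_k\sigma_k\le\mu_k\Lambda+e^{-\Lambda}$, these pairs contribute $O(\Lambda\bar\mu)$ to $\sum\mu_kd_{kj}$.

2. The weight $\mu_k$ is below $(K+1)^{-2}$. Each such pair contributes $O(\Lambda(K+1)^{-2})$. There are at most $K(K+2)$ of them, so the total is $O(\Lambda)$.

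3. Neither of the above holds. Then $1<j<T$, the window contains the layer, and $\sigma_k\le\Lambda/5$. The layer is used and $d_{kj}=\sigma_k$. For fixed $j$, these users have total weight less than 1.

For the third class, let $\beta_j$ be the upper end of $P_r$ or $N_r$. Different layers give different values of $r$. If $r$ is not calm, the contribution is at most $\Lambda\le2\Lambda v_r$. If $r$ is calm, the users in $S_r$ contribute at most
$$\sum_{k\in S_r}\mu_k\sigma_k=M_r\Bigl(H_r+\log\frac1{M_r}\Bigr)\le H_r+2v_r.$$
The remaining users have an endpoint in $Q_r$, and contribute at most $\Lambda v_r$.

By (3), it follows that $\sum_{k,j}\mu_kd_{kj}\le H(E)+O(\Lambda\bar\mu)$. Combining this with (13) and (14) gives
$$2\Bigl(R_0+\sum_k\mu_kR_k\Bigr)\ge B_0+\int_ED-H(E)-O(\Lambda\bar\mu)=2\Gamma(\mu)-O(\Lambda\bar\mu).\qquad\square$$
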